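\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\boxplus}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of the Berry--Esseen Estimate\\ in the Free Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_1,\ldots,\mu_n$ be centered probability measures with total variance $B_n^2$, and let $\mu^{(n)}$ be their free additive convolution, rescaled to variance one. Maejima and Sakuma recently proved that the Kolmogorov distance from $\mu^{(n)}$ to the standard semicircle law $\omega$ satisfies
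\[
 \Delta(\mu^{(n)},\omega)\le\frac{C}{B_n^{2+\delta}}\sum_{j=1}^n\int_{\R}|x|^{2+\delta}\,\mu_j(dx),
 \qquad 0<\delta\le1,
\]
with an absolute constant $C$. We give a short proof, with $C=1000$. It applies Lindeberg's replacement method to the bounded test function $t\mapsto\arg(z-t)$, and it controls the subordination functions by a quantity that is superadditive under free convolution. No reduction to bounded summands, stability analysis of the semicircle equation, or Bai-type inequality is needed, and all values of $\delta$ are treated at once.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

We write $\Pp(\R)$ for the Borel probability measures on the real line, $\bp$ for free additive convolution, and $D_c\mu$ for the image of $\mu$ under $x\mapsto cx$. Throughout, $\mu_1,\ldots,\mu_n\in\Pp(\R)$ are centered and have variances $\sigma_j^2\in(0,\infty)$. Put
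\[
 B_n^2:=\sum_{j=1}^n\sigma_j^2,\qquad
 \mu_{n,j}:=D_{B_n^{-1}}\mu_j,\qquad
 \mu^{(n)}:=\mu_{n,1}\bp\cdots\bp\mu_{n,n}.
\]
The free central limit theorem compares $\mu^{(n)}$ with the semicircle law $\omega$, whose density is $(2\pi)^{-1}\sqrt{4-x^2}$ on $[-2,2]$. We measure the error in the Kolmogorov distance
\[
 \Delta(\mu,\nu):=\sup_{x\in\R}\bigl|\mu((-\infty,x])-\nu((-\infty,x])\bigr|.
\]

For identically distributed summands, the rate $n^{-1/2}$ is due to Kargin \cite{KarginBE} in the bounded case and to Chistyakov--G\"otze \cite{CG,CG2} under moment conditions. For general summands, the classical theory suggests a bound linear in the Lyapunov fraction
\[
 L_{3,n}:=B_n^{-3}\sum_{j=1}^n\int_{\R}|x|^3\,\mu_j(dx).
\]
Chistyakov--G\"otze \cite[Theorem~2.6]{CG} proved the bound $CL_{3,n}^{1/2}$, and Maejima--Sakuma \cite{MS23} weakened its moment assumption. Neufeld obtained a linear bound with the cubes of the support radii in place of the third absolute moments \cite[Theorem~1.7]{N24}, and later a bound in terms of fourth moments \cite{N25}. The question was settled by Maejima--Sakuma \cite[Theorem~1.1]{MS26}, who proved the following theorem with an unspecified absolute constant. Our aim is to give a simpler proof of it.

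\begin{theorem}[Main theorem]\label{thm:main}
Let $\mu_1,\ldots,\mu_n$ be as above, let $0<\delta\le1$, and suppose that each $\mu_j$ has a finite absolute moment of order $2+\delta$. Then
\begin{equation}\label{eq:main}
 \Delta(\mu^{(n)},\omega)\le\frac{1000}{B_n^{2+\delta}}\sum_{j=1}^n\int_{\R}|x|^{2+\delta}\,\mu_j(dx).
\end{equation}
\end{theorem}

We deduce it from an estimate that requires only finite variances. For $\mu\in\Pp(\R)$, set
\[
 \ell(\mu):=\int_{\R}\min\{t^2,|t|^3\}\,\mu(dt).
\]

\begin{theorem}\label{thm:ell}
For $\mu_1,\ldots,\mu_n$ as above,
\begin{equation}\label{eq:ell}
 \Delta(\mu^{(n)},\omega)\le1000\sum_{j=1}^n\ell(\mu_{n,j}).
\end{equation}
\end{theorem}

This is the free analogue of Osipov's inequality \cite{Osipov}. Up to the constant, it is equivalent to \cite[Lemma~7.1]{MS26}.

Section~\ref{sec:prelim} recalls subordination and proves an elementary inversion inequality. Sections~\ref{sec:variance} and~\ref{sec:replace} contain the two ingredients of the proof. Theorem~\ref{thm:ell} is proved in Section~\ref{sec:proof-ell}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof-main}.

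Here is the idea. Instead of comparing Cauchy transforms, we compare the functions
\begin{equation}\label{eq:def-A}
 A_\mu(z):=\int_{\R}\arg(z-t)\,\mu(dt),\qquad \im z>0,
\end{equation}
where the argument is taken in $(0,\pi)$. The value $A_\mu(x+iy)$ approximates $\pi\mu((x,\infty))$. We replace the summands by semicircular ones, one at a time. When a summand $\rho_0$ is replaced by $\rho_1$, the value of $A$ at $z$ changes by an average of the differences $A_{\rho_1}(u)-A_{\rho_0}(u)$, where $u$ runs over values of subordination functions. Since the argument is bounded, Taylor's formula estimates these differences by $\ell(\rho_0)+\ell(\rho_1)$, however close $u$ is to the real axis, provided that $u$ stays away from the origin. This last condition follows from a lower bound for the ``effective variance'' of the other summands. The effective variance is superadditive, so it can be estimated for each summand separately.

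Several of the tools are known. Lindeberg's method was used in free probability by Kargin \cite{KarginL} and Banna--Mai \cite{BM}, among others. Our replacement formula, Proposition~\ref{prop:replace}, is an integrated form of the variation formula of Belinschi--Shlyakhtenko \cite{BS}. Soong \cite{Soong1} applied that formula along the same linear interpolation to study convex orders. Lemma~\ref{lem:pleijel} is a form of Pleijel's inequality \cite{Pleijel}; see \cite{ES} for its use in random matrix theory. Bounding subordination functions through the imaginary parts of their equations is also a familiar device; see, for example, \cite{BES}. What we add is the effective variance estimate of Section~\ref{sec:variance}, and the observation that the test function in \eqref{eq:def-A} makes Lindeberg's method give the sharp bound.

The only substantial result that we quote without proof is the subordination theorem. No attempt is made to find the best constant.

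\section{Preliminaries}\label{sec:prelim}

\subsection{Cauchy transforms and subordination}

For $\mu\in\Pp(\R)$ and $z$ in the upper half-plane $\Cp$, let
\[
 G_\mu(z):=\int_{\R}\frac{\mu(dt)}{z-t},\qquad
 h_\mu(z):=\frac1{G_\mu(z)}-z,\qquad
 M_\mu(z):=\int_{\R}\frac{\mu(dt)}{|z-t|^2}.
\]
We have $-\im G_\mu(z)=M_\mu(z)\im z>0$, and $|G_\mu|^2\le M_\mu$ by the Cauchy--Schwarz inequality. Since $\im(1/G_\mu)=|\im G_\mu|/|G_\mu|^2$, it follows that
\begin{equation}\label{eq:ratio}
 \frac{\im h_\mu(z)}{|\im G_\mu(z)|}=\frac1{|G_\mu(z)|^2}-\frac1{M_\mu(z)}\ge0.
\end{equation}

The operation $\bp$ is commutative and associative. The semicircle laws satisfy $D_s\omega\bp D_{s'}\omega=D_{\sqrt{s^2+s'^2}}\,\omega$ and
\begin{equation}\label{eq:semicircle}
 h_{D_s\omega}=-s^2G_{D_s\omega}.
\end{equation}
We use subordination in the form given by Belinschi--Bercovici \cite[Theorem~4.1]{BB}; the result goes back to Voiculescu \cite{V93} and Biane \cite{Biane}.

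\begin{theorem}[Subordination]\label{thm:sub}
For $\rho,\nu\in\Pp(\R)$, there are analytic maps $Z,W:\Cp\to\Cp$ such that $Z(iy)/(iy)\to1$ and $W(iy)/(iy)\to1$ as $y\to\infty$, and
\begin{equation}\label{eq:sub}
 G_{\rho\bp\nu}(z)=G_\rho(Z(z))=G_\nu(W(z))=\frac1{Z(z)+W(z)-z},\qquad z\in\Cp.
\end{equation}
\end{theorem}

We call $Z,W$ the subordination functions of the pair $(\rho,\nu)$. Writing $Z=Z(z)$ and $W=W(z)$, we get from \eqref{eq:sub}
\begin{equation}\label{eq:sub-h}
 Z=z+h_\nu(W),\qquad W=z+h_\rho(Z),\qquad h_{\rho\bp\nu}(z)=h_\rho(Z)+h_\nu(W).
\end{equation}
In particular, $\im Z\ge\im z$ and $\im W\ge\im z$, by \eqref{eq:ratio}.

\subsection{A Pleijel-type inequality}

\begin{lemma}[Inversion at one point]\label{lem:pleijel}
For $\mu\in\Pp(\R)$ and $z=x+iy\in\Cp$,
\[
 \bigl|A_\mu(z)-\pi\mu((x,\infty))\bigr|\le4y\,|G_\mu(z)|.
\]
\end{lemma}

\begin{proof}
For $t\in\R$, put $\theta=\arg(z-t)$. Then $y/(z-t)=\sin\theta\cos\theta-i\sin^2\theta$, and $t>x$ exactly when $\theta>\pi/2$. Moreover,
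\[
 \theta-\pi\ind_{\{t>x\}}-\sin\theta\cos\theta=
 \begin{cases}
 \int_0^\theta2\sin^2s\,ds,&\theta\le\pi/2,\\[3pt]
 -\int_\theta^\pi2\sin^2s\,ds,&\theta>\pi/2.
 \end{cases}
\]
In both cases the interval of integration has length at most $\pi/2$, and $\sin s\le\sin\theta$ on it. So the right side has modulus at most $\pi\sin^2\theta$. Integrating against $\mu(dt)$, we obtain
\[
 \bigl|A_\mu(z)-\pi\mu((x,\infty))\bigr|\le y|\re G_\mu(z)|+\pi y|\im G_\mu(z)|\le\sqrt{1+\pi^2}\;y\,|G_\mu(z)|.\qedhere
\]
\end{proof}

\section{The effective variance}\label{sec:variance}

For $y>0$, define the \emph{effective variance} of $\mu\in\Pp(\R)$ at height $y$ by
\[
 v_y(\mu):=\inf_{\im z\ge y}\frac{\im h_\mu(z)}{|\im G_\mu(z)|}\in[0,\infty).
\]
For a semicircle law it is the ordinary variance, by \eqref{eq:semicircle}.

\begin{lemma}[Basic properties]\label{lem:basic}
Let $\rho,\nu\in\Pp(\R)$ have subordination functions $Z,W$, and let $\im z\ge y>0$.
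\begin{enumerate}
\item[\rm(a)] $v_y(\rho\bp\nu)\ge v_y(\rho)+v_y(\nu)$.
\item[\rm(b)] $v_y(\nu)\,|G_\nu(z)|^2\le1$.
\item[\rm(c)] If $\rho$ is centered with variance $s^2<\infty$, then $|Z(z)|^2\ge v_y(\nu)-s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $Z=Z(z)$ and $W=W(z)$ have imaginary part at least $y$. For (a), take imaginary parts in the last identity of \eqref{eq:sub-h} and divide by
\[
 |\im G_{\rho\bp\nu}(z)|=|\im G_\rho(Z)|=|\im G_\nu(W)|.
\]
Part (b) is immediate from \eqref{eq:ratio}. For (c), the first identity of \eqref{eq:sub-h} gives
\[
 \im Z\ge\im h_\nu(W)\ge v_y(\nu)\,|\im G_\rho(Z)|=v_y(\nu)\,M_\rho(Z)\im Z.
\]
Hence, by Jensen's inequality,
\[
 v_y(\nu)\le\frac1{M_\rho(Z)}\le\int_{\R}|Z-t|^2\,\rho(dt)=|Z|^2+s^2.\qedhere
\]
\end{proof}

\begin{proposition}[Lower bound for one summand]\label{prop:lower}
If $\mu$ is centered with variance $s^2<\infty$, and $0<y\le1/2$, then
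\[
 v_y(\mu)\ge\frac18\left(s^2-\frac{\ell(\mu)}{y}\right).
\]
\end{proposition}

\begin{proof}
Let $X,X'$ be classically independent random variables with law $\mu$, and let $T,T'$ be the points of $[-y/2,y/2]$ nearest to $X,X'$, respectively. Fix $z$ with $\im z\ge y$, and put
\[
 \xi:=\frac1{z-X},\qquad \xi':=\frac1{z-X'},\qquad M:=M_\mu(z)=\E|\xi|^2.
\]
Since $|z-X|\ge y$, we have $|z-X'|\le|z-X|\,(1+|X-X'|/y)$. Therefore
\[
 |\xi-\xi'|\ge|\xi|^2\frac{|X-X'|}{1+|X-X'|/y}
 \ge\frac12|\xi|^2\min\{|X-X'|,y\}\ge\frac12|\xi|^2|T-T'|.
\]
As $\E[(T-T')^2\mid X]\ge\Var T$ and $\E|\xi|^4\ge M^2$, this gives
\[
 M-|G_\mu(z)|^2=\frac12\E|\xi-\xi'|^2\ge\frac18M^2\Var T.
\]
The expression in \eqref{eq:ratio} is at least $(M-|G_\mu(z)|^2)/M^2$, so $v_y(\mu)\ge\frac18\Var T$.

It remains to estimate $\Var T$. From $a-y/2\le a^2/(2y)$ for $a\in\R$, and from $2y\le1$, we get
\[
 X(X-T)=|X|\left(|X|-\frac y2\right)_+\le\min\left\{X^2,\frac{|X|^3}{2y}\right\}\le\frac{\min\{X^2,|X|^3\}}{2y}.
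\]
Since $\E X=0$ and $\Var(X-T)\ge0$, we conclude that
\[
 \Var T\ge2\E[XT]-s^2=s^2-2\E[X(X-T)]\ge s^2-\frac{\ell(\mu)}y.\qedhere
\]
\end{proof}

\section{Replacement of one summand}\label{sec:replace}

\begin{proposition}[Replacement formula]\label{prop:replace}
Let $\rho_0,\rho_1,\nu\in\Pp(\R)$. For $0\le r\le1$, put $\rho_r:=(1-r)\rho_0+r\rho_1$, and let $Z_r,W_r$ be the subordination functions of $(\rho_r,\nu)$. Then, for $z\in\Cp$,
\begin{equation}\label{eq:replace}
 A_{\rho_1\bp\nu}(z)-A_{\rho_0\bp\nu}(z)=\int_0^1(A_{\rho_1}-A_{\rho_0})(Z_r(z))\,dr.
\end{equation}
\end{proposition}

\begin{proof}
We first check that $Z_r(z)$ and $W_r(z)$ are smooth in $r$. By \eqref{eq:sub-h}, $Z_r(z)$ is a fixed point of
\[
 f_r(u):=z+h_\nu\bigl(z+h_{\rho_r}(u)\bigr).
\]
This analytic self-map of $\Cp$ is not onto, because $\im f_r\ge\im z$. By the Schwarz lemma, its fixed point is unique and $|f_r'|<1$ there. Since $G_{\rho_r}$ is affine in $r$, the function $f_r(u)$ is jointly analytic near each point of $[0,1]\times\Cp$. By the implicit function theorem, $r\mapsto Z_r(z)$ is smooth on $[0,1]$. The same then holds for $W_r(z)=z+h_{\rho_r}(Z_r(z))$.

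Now write $Z=Z_r(z)$ and $W=W_r(z)$, note that $Z+W-z\in\Cp$, and set
\[
 \Phi(r,z):=A_{\rho_r}(Z)+A_\nu(W)-\arg(Z+W-z).
\]
We have $d\arg u=\im(du/u)$, and hence $dA_\mu(u)=\im(G_\mu(u)\,du)$ for every $\mu\in\Pp(\R)$. Thus, when we differentiate $\Phi$ in $r$ or in $z$, the terms containing $dZ$ and $dW$ cancel by \eqref{eq:sub}. What remains is
\begin{equation}\label{eq:dPhi}
 d\Phi=(A_{\rho_1}-A_{\rho_0})(Z)\,dr+\im\bigl(G_{\rho_r\bp\nu}(z)\,dz\bigr).
\end{equation}
For fixed $r$, the functions $\Phi(r,\cdot)$ and $A_{\rho_r\bp\nu}$ therefore differ by a constant. Both tend to $\pi/2$ along $z=iy$ as $y\to\infty$, by Theorem~\ref{thm:sub} and bounded convergence. Hence
\begin{equation}\label{eq:potential}
 \Phi(r,z)=A_{\rho_r\bp\nu}(z).
\end{equation}
Integrating \eqref{eq:dPhi} in $r$, with $z$ fixed, proves \eqref{eq:replace}.
\end{proof}

\begin{remark}
Identity \eqref{eq:potential} is the imaginary part of a formula for the logarithmic potential of a free convolution. Real versions of that formula, at points outside the support, appear in Arizmendi--Johnston \cite{AJ} and Concetti--Belius--Genovese \cite{CBG}. The smoothness argument is standard; compare \cite[Lemma~3.1]{Soong2}.
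\end{remark}

\begin{lemma}[Taylor estimate]\label{lem:taylor}
Let $\rho_0,\rho_1\in\Pp(\R)$ have the same mean and the same finite variance. If $u\in\Cp$, $0<c\le1$, and $|u|\ge c$, then
\[
 |A_{\rho_1}(u)-A_{\rho_0}(u)|\le10c^{-3}\bigl(\ell(\rho_0)+\ell(\rho_1)\bigr).
\]
\end{lemma}

\begin{proof}
For $t\in\R$, put $\zeta=t/u$ and
\[
 q(t):=\arg(u-t)-\arg u+\im\left(\zeta+\frac{\zeta^2}2\right).
\]
The difference $\arg(u-t)-\arg u$ lies in $(-\pi,\pi)$, so it is the imaginary part of the principal value of $\log(1-\zeta)$. If $|\zeta|\le3/4$, the power series gives $|q(t)|\le\frac43|\zeta|^3$. If $|\zeta|>3/4$, then $|q(t)|\le\pi+|\zeta|+\frac12|\zeta|^2\le\frac{15}2|\zeta|^2$. In both cases,
\[
 |q(t)|\le10\min\{|\zeta|^2,|\zeta|^3\}\le10c^{-3}\min\{t^2,|t|^3\}.
\]
Finally, $q(t)-\arg(u-t)$ is a polynomial in $t$ of degree at most two. Hence $A_{\rho_1}(u)-A_{\rho_0}(u)=\int q\,d(\rho_1-\rho_0)$, and the lemma follows.
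\end{proof}

\section{Proof of Theorem~\ref{thm:ell}}\label{sec:proof-ell}

Write
\[
 s_j:=\frac{\sigma_j}{B_n},\qquad \omega_j:=D_{s_j}\omega,\qquad
 \ell_j:=\ell(\mu_{n,j}),\qquad L:=\sum_{j=1}^n\ell_j>0.
\]
Then $\sum_js_j^2=1$. Since $\Delta\le1$, we may assume that $L\le10^{-3}$.

The Cauchy--Schwarz inequality and the identity $t^4=\min\{t^2,|t|^3\}\max\{t^2,|t|\}$ give $s_j^4\le\ell_j(s_j^2+s_j)\le2s_j\ell_j$. Thus $s_j^3\le2\ell_j$. As $\omega_j$ is supported in $[-2s_j,2s_j]$, we obtain
\begin{equation}\label{eq:small}
 s_j^2\le(2L)^{2/3}\le\frac1{60},\qquad \ell(\omega_j)\le2s_j^3\le4\ell_j.
\end{equation}

Fix $x\in\R$, and set $y:=12L\le1/2$ and $z:=x+iy$. For $1\le j\le n$, let
\[
 \nu_j:=\mu_{n,1}\bp\cdots\bp\mu_{n,j-1}\bp\omega_{j+1}\bp\cdots\bp\omega_n.
\]
By Proposition~\ref{prop:lower} and \eqref{eq:semicircle}, both $v_y(\mu_{n,k})$ and $v_y(\omega_k)$ are at least $\frac18(s_k^2-\ell_k/y)$. Lemma~\ref{lem:basic}(a) then gives
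\begin{equation}\label{eq:v-lower}
 v_y(\nu_j)\ge\frac18\left(1-s_j^2-\frac Ly\right)\ge\frac18\left(1-\frac1{60}-\frac1{12}\right)>\frac19,
\end{equation}
and in the same way $v_y(\mu^{(n)})>1/9$.

Apply Proposition~\ref{prop:replace} with $\rho_0=\omega_j$, $\rho_1=\mu_{n,j}$, and $\nu=\nu_j$. Every $\rho_r$ is centered with variance $s_j^2$. By Lemma~\ref{lem:basic}(c), \eqref{eq:small}, and \eqref{eq:v-lower},
\[
 |Z_r(z)|^2\ge\frac19-\frac1{60}>\left(\frac3{10}\right)^2,\qquad 0\le r\le1.
\]
Lemma~\ref{lem:taylor} with $c=3/10$ therefore yields
\[
 \bigl|A_{\mu_{n,j}\bp\nu_j}(z)-A_{\omega_j\bp\nu_j}(z)\bigr|\le400\bigl(\ell_j+\ell(\omega_j)\bigr)\le2000\,\ell_j.
\]
These differences telescope, because $\omega_1\bp\nu_1=\omega$, $\mu_{n,j}\bp\nu_j=\omega_{j+1}\bp\nu_{j+1}$ for $j<n$, and $\mu_{n,n}\bp\nu_n=\mu^{(n)}$. Hence
\[
 \bigl|A_{\mu^{(n)}}(z)-A_\omega(z)\bigr|\le2000L.
\]

By Lemma~\ref{lem:basic}(b), we have $|G_{\mu^{(n)}}(z)|\le3$ and $|G_\omega(z)|\le1$. Applying Lemma~\ref{lem:pleijel} to both measures, we arrive at
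\[
 \pi\bigl|\mu^{(n)}((x,\infty))-\omega((x,\infty))\bigr|\le2000L+4y(3+1)=2192L.
\]
Since $x$ was arbitrary and $2192/\pi<1000$, this proves \eqref{eq:ell}. \qed

\begin{remark}[Relation to the earlier proof]
As in \cite{MS26}, we work at a height proportional to the desired error. The proof there first passes to truncated, recentered summands and continues their $R$-transforms to a common disk. It then extends a perturbed quadratic equation to a half-plane, identifies the correct root, and estimates the two integrals in Bai's inequality. A second truncation treats $\delta<1$. None of these steps occurs here. The Taylor remainder of the Cauchy kernel $(u-t)^{-1}$ can be as large as $1/\im u$, whereas the remainder in Lemma~\ref{lem:taylor} is uniform up to the real axis. For this reason the summands need not be bounded, and the edges $\pm2$ need no separate attention.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

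For $0<\delta\le1$, we have $\min\{t^2,|t|^3\}\le|t|^{2+\delta}$ for all $t\in\R$. Consequently,
\[
 \ell(\mu_{n,j})\le\frac1{B_n^{2+\delta}}\int_{\R}|x|^{2+\delta}\,\mu_j(dx),
\]
and \eqref{eq:main} follows from Theorem~\ref{thm:ell}. \qed

\begin{remark}
The case $\delta=1$ reads $\Delta(\mu^{(n)},\omega)\le1000L_{3,n}$. When all $\mu_j$ are equal to a centered law $\mu$ of variance one, the right side of \eqref{eq:main} is $1000\,n^{-\delta/2}\int|x|^{2+\delta}\,\mu(dx)$.
\end{remark}

\end{document}
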